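\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ml}{\textsf{ML}}
\newcommand{\tsp}{\textsf{TSP}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathrm E}
\newcommand{\Time}{\mathsf T}
\newcommand{\odd}{\operatorname{odd}}

\title{Minimum Latency and the Cost of Retracing:\\
A Counterexample to the Chakrabarty--Swamy Integrality-Gap Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em minimum latency} (\ml) problem, we seek a route through a metric space that starts at a root and minimizes the sum of the arrival times at the clients. Chakrabarty and Swamy introduced a compact, time-indexed cut relaxation for \ml. They bounded its integrality gap by $10.78$, and conjectured that the gap is at most $3.59$, the approximation factor of Chaudhuri, Godfrey, Rao and Talwar.

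Our main result is that this conjecture is false. The gap is at least
$\frac83\min_{c>1}\frac{c-1}{\ln^2c}>4.117$, even for shortest-path metrics of graphs of treewidth two. We complement this by lowering the upper bound from $10.78$ to $6.35$. Our construction also gives lower bounds of $3.088$ and $1.544$ for the exponential-size relaxations with tree and path variables, and it extends to any fixed number of vehicles.
\end{abstract}

\section{Introduction}\label{intro}

An instance of the minimum latency problem consists of a root $r$, a set $\D$ of $n$ clients, and an integer-valued metric $d$ on $\D\cup\{r\}$. A solution is a route that starts at $r$ and visits every client. The {\em latency} of a client is the distance travelled until it is first visited, and the objective is the total latency.

Chakrabarty and Swamy~\cite{CS} proposed two linear programs (LPs) as a way to make progress on \ml. The first has a variable $x_{v,t}$ for visiting $v$ at time $t$, and a variable $z_{e,t}$ for having used edge $e$ by time $t$:
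\begin{alignat}{2}
\min\quad \sum_{v,t}t\,x_{v,t}& \tag{LP1}\label{lp}\\
\text{s.t.}\quad \sum_t x_{v,t}&\ge 1 &\qquad&\forall v\in\D\notag\\
\sum_e d_ez_{e,t}&\le t &&\forall t\label{len}\\
\sum_{e\in\delta(S)}z_{e,t}&\ge\sum_{t'\le t}x_{v,t'} &&\forall t,\ S\subseteq\D,\ v\in S\label{cut}\\
x,z&\ge0.\notag
\end{alignat}
Here $t\in\{1,\dots,\Time\}$, where $\Time$ is an upper bound on the length of an optimal route, and $x_{v,t}=0$ for $t<d_{rv}$. Their second relaxation, (LP2$_{\mathcal P}$), replaces $z_{\cdot,t}$ by a distribution over rooted paths of length at most $t$, which must contain each $v$ with probability at least $\sum_{t'\le t}x_{v,t'}$. Allowing rooted trees in place of paths gives (LP2$_{\mathcal T}$).

They proved that \eqref{lp} has integrality gap at most $10.78$, and conjectured~\cite[Section 3]{CS} that both \eqref{lp} and (LP2$_{\mathcal P}$) have gap at most $3.59$. Post and Swamy~\cite{PS} confirmed the conjecture for the path relaxation. We settle the other half.

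\paragraph{Our results and techniques.}
Define
\[
\kappa=\min_{c>1}\frac{c-1}{\ln^2c}.
\]
The minimum equals $1/(\xi(2-\xi))$, where $\xi\in(1.5936,1.5937)$ is the positive root of $e^\xi(2-\xi)=2$. Thus $1.544<\kappa<1.545$. Our main result is that the integrality gap of \eqref{lp} is at least $8\kappa/3>4.117$ (Theorem~\ref{lower}).

This number is the product of two losses. The factor $8/3$ comes from a gadget in which every closed walk pays almost $2$ per visited vertex, while the LP pays about $3/4$. The factor $\kappa$ is the cost of {\em retracing}: a route that returns to a region to serve its less urgent clients must pass through the more urgent ones again. Neither loss alone exceeds $3.59$. For them to multiply, the LP must retain its advantage on the retraced portions of the route as well. We arrange this by attaching a gadget to every vertex of the previous gadgets, over many levels. A general amplification lemma (Lemma~\ref{amplify}) then bounds the latency of an arbitrary route by following one random chain of ancestors.

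In Section~\ref{rounding}, we show that the gap is at most $6.35$ (Theorem~\ref{upper}). The rounding in~\cite{CS} ignores a client until its fractional coverage reaches a threshold. We use recent estimates of Alimi~\cite{Alimi} for prize-collecting \tsp\ to obtain credit for partially covered clients. Section~\ref{extn} treats the other relaxations and the $k$-route problem.

These are results about integrality gaps. They do not improve the approximation factor for \ml, and the exact gap of \eqref{lp} remains open.

\paragraph{Related work.}
Blum et al.~\cite{Blum} gave the first constant-factor approximation for \ml. Goemans and Kleinberg~\cite{GK} introduced the tour-concatenation analysis that produces the constant $3.59$. Archer, Levin and Williamson~\cite{ALW} showed that tours from a Lagrangian relaxation suffice for this analysis, and Chaudhuri et al.~\cite{CGRT} obtained a $3.59$-approximation. The concatenation step in Section~\ref{rounding} is a randomized form of the arguments in~\cite{GK,ALW}.

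Post and Swamy~\cite{PS} studied bidirected and configuration LPs for multi-vehicle latency problems. For one vehicle, they bound the gap of the path relaxation by $3.03$. Alimi~\cite{Alimi} showed that the cut relaxation of prize-collecting \tsp\ has gap below $3/2$, following work of Blauth, Klein and N\"agele~\cite{BKN} and Li~\cite{Li}.

Both losses in our construction have precedents. The constant $2\kappa\approx3.088$ is the limiting competitive ratio per ray for randomized search on many rays~\cite{KRT,KMSY}, which corresponds to taking a single edge as our gadget. The gadget that we use is made of even cycles entered and left at opposite vertices. Such a cycle is the standard integrality-gap example for path \tsp\ (see, e.g.,~\cite{AKS}). Our lower-bound proof is self-contained.

\section{A lower bound for the compact relaxation}\label{lb}

\begin{theorem}\label{lower}
The integrality gap of \eqref{lp} is at least $8\kappa/3>4.117$. This holds for shortest-path metrics of graphs of treewidth two, even if $x$ is required to be integral, and $z$ to be half-integral and nondecreasing in $t$.
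\end{theorem}

We first work with rational edge lengths and client weights $w(v)$, where the objective is the weighted sum of latencies. We remove the weights in Section~\ref{together}. We view a route as a walk in the underlying graph, since expanding its steps into shortest paths can only make first visits earlier.

A {\em gadget} is a connected graph with positive edge lengths and a distinguished vertex $o$, called its {\em base}. Say that it is {\em $\gamma$-stiff} if every closed walk from $o$ that visits $s$ distinct vertices other than $o$ has length at least $\gamma s$. It is important that this holds for all $s$, because a route may serve a gadget in several installments.

\subsection{The necklace gadget}

Fix an integer $a\ge3$. A {\em bead} is a cycle of $2a$ unit-length edges, with two opposite vertices called {\em ports}. The ports divide it into two {\em sides} of length $a$. The {\em necklace} consists of $a$ beads and the base $o$, arranged in a ring using $a+1$ edges of length $a$, called {\em links}. One link joins $o$ to the first port of the first bead. The second port of each bead is linked to the first port of the next bead, or to $o$ in the case of the last bead.

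The necklace is $2$-edge-connected and has treewidth two. It has $2a^2$ non-base vertices and total length $3a^2+a$. So buying one half of every edge costs
\[
\theta:=\frac34+\frac1{4a}
\]
per non-base vertex, and puts at least one unit across every cut.

\begin{lemma}\label{necklace}
The necklace is $(2-2/a)$-stiff.
\end{lemma}

\begin{proof}
Consider the edge multiplicities of a closed walk from $o$. The two links at a bead form a cut, so the multiplicities of all links have the same parity. To each bead in which $s>0$ vertices are visited, we assign a length of at least $(2-2/a)s$, using each edge for at most one bead.

Suppose that the link multiplicities are even. The used links connect the visited beads to $o$. Hence we can assign a distinct used link to each visited bead, and this link contributes at least $2a$. Inside the bead, every visited vertex is connected to one of the two ports by used edges, so at least $s-2$ edges are used. The total is at least $2a+s-2$. This is at least $(2-2/a)s$, since $s\le2a$.

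Suppose that the link multiplicities are odd. Assign a distinct link to each bead; it contributes at least $a$. Counting only edges of the bead, its ports have odd degree and its other vertices have even degree. So all edges on one side have odd multiplicity, and all edges on the other side have even multiplicity. The odd side contributes at least $a$, and its $a+1$ vertices are all visited. If $m$ interior vertices of the even side are visited, then at least $m$ edges of that side are used, each at least twice. Thus $s=a+1+m$, and the total is at least $2a+2m=2s-2\ge(2-2/a)s$.
\end{proof}

\subsection{Amplifying a gadget}

Take a gadget with $g$ non-base vertices, and an integer $H\ge3$. We build a graph with levels $1,\dots,H$, called the {\em tower}. Level $1$ consists of the root $r$. For $h\ge2$, level $h$ has $N_h=Hg^{h-1}$ vertices. Each such vertex $v$ has {\em size} $u(v)=u_h$ and weight $w(v)$, where
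\[
u_2=\frac2{N_2},\qquad u_h=\frac1{N_h}\ \ (h\ge3),\qquad
w(v)=\frac1{N_h}\Bigl(\frac1{h-1}-\frac1h\Bigr).
\]
To create level $2$, take $H$ copies of the gadget, multiply their lengths by $u_2$, and identify their bases with $r$. To create level $h\ge3$, take one copy for each vertex $v$ of level $h-1$, multiply its lengths by $u_h$, and identify its base with $v$.

The {\em parent} of a vertex is the base of the copy that created it. Every walk from $r$ to a vertex passes through its parent. A {\em branch} consists of the non-base vertices of one of the $H$ copies at $r$, together with all their descendants. We will use the following facts.
\begin{itemize}
\item For $j\ge2$, levels $2,\dots,j$ have total size $j$. Each branch has total size $1$.
\item For $1\le i\le j$, levels $i+1,\dots,j$ have total weight $1/i-1/j$.
\end{itemize}

\paragraph{Analysis.}
Call a nonempty set of non-root vertices {\em admissible} if it lies in one branch and contains all non-root ancestors of its members. As we show below, the vertices visited between two consecutive returns to $r$ form such a set. The next lemma shows that covering the tower by admissible sets forces a loss of $\kappa$. All asymptotic notation in this section is for $H\to\infty$.

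\begin{lemma}\label{amplify}
Let $A_1,A_2,\dots$ be a finite sequence of admissible sets covering all non-root vertices. Put
\[
s_\ell=u(A_\ell),\qquad S_\ell=s_1+\dots+s_\ell,\qquad
w_\ell=w\Bigl(A_\ell\setminus\bigcup_{\ell'<\ell}A_{\ell'}\Bigr),
\]
with $S_0=0$. Then $\Lambda:=\sum_\ell w_\ell S_{\ell-1}\ge(\kappa-o(1))\ln H$, uniformly over all such sequences.
\end{lemma}

\begin{proof}
Since $\kappa<2$, we may assume that $\Lambda\le2\ln H$.

Choose a vertex of level $H$ uniformly at random, and consider the chain formed by it and its ancestors. The chain contains one uniformly distributed vertex of each level. Let $j_\ell$ be the deepest level at which the chain meets $A_\ell$, with $j_\ell=1$ if they are disjoint. By admissibility, $A_\ell$ contains exactly the chain vertices of levels $2,\dots,j_\ell$. Define $i_1=1$ and $i_{\ell+1}=\max\{i_\ell,j_\ell\}$. Then
\[
s_\ell=\E\bigl[j_\ell\cdot\mathbf 1_{\{j_\ell>1\}}\bigr],\qquad
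w_\ell=\E\Bigl[\frac1{i_\ell}-\frac1{i_{\ell+1}}\Bigr].
\]
The product of the two random variables here is $i_{\ell+1}/i_\ell-1$. Indeed, either $i_{\ell+1}=i_\ell$, or $i_{\ell+1}=j_\ell>1$. By the Cauchy--Schwarz inequality and the definition of $\kappa$,
\begin{equation}\label{step}
\sqrt{s_\ell w_\ell}\ \ge\ \E\Bigl[\sqrt{i_{\ell+1}/i_\ell-1}\Bigr]
\ \ge\ \sqrt\kappa\cdot\E\bigl[\ln i_{\ell+1}-\ln i_\ell\bigr].
\end{equation}

Let $K$ be the last index with $S_{K-1}<H$. All later sets have $S_{\ell-1}\ge H$, so the weight not covered by $A_1,\dots,A_K$ is at most $\Lambda/H$. This weight equals $\E[1/i_{K+1}]-1/H$. Jensen's inequality therefore gives
\[
\E[\ln i_{K+1}]\ge-\ln\E[1/i_{K+1}]\ge\ln H-\ln(1+\Lambda).
\]
Summing \eqref{step} over $\ell\le K$, we obtain
\begin{equation}\label{below}
\sum_{\ell\le K}\sqrt{s_\ell w_\ell}\ \ge\ \sqrt\kappa\,\bigl(\ln H-\ln(1+2\ln H)\bigr).
\end{equation}

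We now bound the same sum from above. Since $s_\ell\le1$, we have $S_{\ell-1}+2\ge S_\ell+1$ and $S_K\le H+1$. Thus
\[
\sum_{\ell\le K}\frac{s_\ell}{S_{\ell-1}+2}\le\int_0^{S_K}\frac{ds}{1+s}\le\ln(H+2).
\]
The total weight is at most $1$, so a second application of Cauchy--Schwarz yields
\begin{equation}\label{above}
\Bigl(\sum_{\ell\le K}\sqrt{s_\ell w_\ell}\Bigr)^2
\le\Bigl(\sum_{\ell\le K}w_\ell(S_{\ell-1}+2)\Bigr)
\Bigl(\sum_{\ell\le K}\frac{s_\ell}{S_{\ell-1}+2}\Bigr)
\le(\Lambda+2)\ln(H+2).
\end{equation}
For large $H$, \eqref{below} and \eqref{above} imply
\[
\Lambda\ge\kappa\cdot\frac{\bigl(\ln H-\ln(1+2\ln H)\bigr)^2}{\ln(H+2)}-2
=(\kappa-o(1))\ln H.\qedhere
\]
\end{proof}

\begin{corollary}\label{routes}
In the tower built from a $\gamma$-stiff gadget, every route has weighted latency at least $(\gamma\kappa-o(1))\ln H$, and length at least $\gamma(H-1)$.
\end{corollary}

\begin{proof}
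Append a return to $r$, and cut the route into {\em excursions} at its visits to $r$. Let $A_\ell$ be the set of non-root vertices on the $\ell$-th excursion, including those visited earlier. This set is admissible.

The copies of the gadget are glued along cut vertices. So the steps of an excursion that lie in any one copy, if there are any, form a closed walk from its base. This walk visits every non-base vertex of the copy that belongs to $A_\ell$. Applying stiffness in each copy shows that the excursion has length at least $\gamma s_\ell$.

Hence a vertex first visited on excursion $\ell$ has latency at least $\gamma S_{\ell-1}$, and Lemma~\ref{amplify} gives the first claim. For the second, the excursions before the last one cover a total size of at least $H-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}\label{together}

Build the tower from the necklace, so that $\gamma=2-2/a$ by Lemma~\ref{necklace}. Gluing graphs at single vertices keeps the treewidth at two. Let $G_h$ be the subgraph on levels $1,\dots,h$. For $h\ge2$, it is $2$-edge-connected, and half of its total length is $\theta h$.

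For each vertex $v$ of level $h\ge2$, set $x_{v,\theta h}=1$. At a time $t\ge2\theta$, set $z_{e,t}=1/2$ on the edges of $G_h$, where $h\le H$ is largest with $\theta h\le t$. All other variables are zero. Constraints \eqref{len} and \eqref{cut} hold. By max-flow min-cut, $z_{\cdot,\theta h}$ supports a unit flow from $r$ to each vertex $v$ of level $h$, so $d_{rv}\le\theta h$ as required. The weighted objective value is
\begin{equation}\label{value}
\sum_{h=2}^H\theta h\Bigl(\frac1{h-1}-\frac1h\Bigr)
=\theta\sum_{h=2}^H\frac1{h-1}\le\theta(1+\ln H).
\end{equation}

We now pass to unit weights and integer distances. Choose an integer $N$ such that every $Nw(v)$ is an integer. Multiply all lengths by a large integer $Z$ that makes them, and $Z\theta$, integral. Attach $Nw(v)-1$ leaves to each non-root vertex $v$ by unit-length edges. All non-root vertices are clients, and there are at most $N$ of them.

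In the LP solution, serve level $h$ and its attached leaves at time $Z\theta h+N$. From that time on, put $z=1/2$ on $G_h$ and $z=1$ on these leaf edges. The solution is feasible, with $x$ integral and $z$ half-integral and nondecreasing. Its value is at most $N\bigl(Z\theta(1+\ln H)+N\bigr)$.

A leaf can only be reached through the vertex to which it is attached, and deleting visits to leaves delays no other visit. So Corollary~\ref{routes} shows that every route has latency at least $NZ(\gamma\kappa-o(1))\ln H$. It also gives $\Time\ge Z\gamma(H-1)$. Since $\gamma>\theta$, all times used by the LP solution lie within the horizon when $H$ and $Z$ are large.

Letting $Z\to\infty$ and then $H\to\infty$, we find that the integrality gap is at least
\[
\frac{\gamma\kappa}{\theta}=\frac{2-2/a}{3/4+1/(4a)}\cdot\kappa.
\]
This tends to $8\kappa/3$ as $a\to\infty$.\qed

\section{An improved rounding of the compact relaxation}\label{rounding}

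\begin{theorem}\label{upper}
The integrality gap of \eqref{lp} is at most $6.35$.
\end{theorem}

We first give an overview. At each time $t$, we scale up the LP solution slightly and treat it as a fractional prize-collecting tour. This yields a random closed walk of expected length at most $3.3t$ that misses, in expectation, at most $1.0714$ times as many clients as the LP does. We then concatenate these walks at geometrically increasing times.

Let $V=\D\cup\{r\}$, and write $d(X)=\sum_e d_eX_e$ for an edge vector or edge multiset $X$. Call $(X,Y)$ a {\em fractional tour} if $X\ge0$, $Y\in[0,1]^V$, $Y_r=1$, and $X(\delta(S))\ge2Y_v$ whenever $v\in S\subseteq\D$. Let $\odd(B)$ be the set of odd-degree vertices of a multigraph $B$. For an even set $O\subseteq V$, a {\em fractional $O$-join} is a vector $J\ge0$ with $J(\delta(S))\ge1$ whenever $|S\cap O|$ is odd. We use the following two estimates.

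\begin{lemma}[{Alimi~\cite[Lemmas 2.1 and 2.2]{Alimi}}]\label{alimi}
\hfill
\begin{enumerate}
\item[(i)] For any budgets $\beta\in\mathbb R_{\ge0}^V$ with $\beta_r=0$, there is a tree $B$ on a vertex set $U\ni r$ with the following property. For every fractional tour $(X,Y)$, there is a vector $F\ge0$ such that $X/2+F$ is a fractional $\odd(B)$-join and
\[
d(B)+d(F)+2\beta(V\setminus U)\le d(X)+2\sum_{v\in V}(1-Y_v)\beta_v+2\sum_{v\in U}(1-Y_v)\beta_v.
\]
\item[(ii)] For any penalties $\pi\in\mathbb R_{\ge0}^V$, nonempty set $U\subseteq V$ and even set $O\subseteq U$, there is a multigraph $M$ with $\odd(M)=O$, all of whose components meet $U$, with the following property. Let $Y\in[0,1]^V$, and let $J$ be a fractional $O$-join with $J(\delta(S))\ge Y_v$ whenever $v\in S\subseteq V\setminus U$. Then
\[
d(M)+\pi\bigl(V\setminus(U\cup V(M))\bigr)\le d(J)+\frac34\pi(V\setminus U)+\frac14\sum_{v\notin U}(1-Y_v)\pi_v.
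\]
\end{enumerate}
\end{lemma}

Alimi combines these estimates using budgets equal to one of two fixed multiples of the penalty. We let the multiple vary continuously with $Y_v$. Define
\[
\varphi(p)=\frac{(1-p)(4-p)}{4-2p}\qquad(0\le p\le1).
\]

\begin{corollary}\label{pc}
For every fractional tour $(X,Y)$ and $\mu\ge0$, there is a closed walk $Q$ from $r$ with
\[
d(Q)+\mu\,|\D\setminus V(Q)|\le\frac32d(X)+\mu\sum_{v\in\D}\varphi(Y_v).
\]
\end{corollary}

\begin{proof}
Apply part (i) with $\beta_v=\mu(4-Y_v)/(16-8Y_v)$ for $v\in\D$. Apply part (ii) to the resulting set $U$, with $O=\odd(B)$, $J=X/2+F$, and penalty $\mu$ on every client. The multigraph $B+M$ is connected, contains $r$, and has even degrees. Let $Q$ be its Euler tour.

Adding the two inequalities cancels $d(F)$, and leaves $\frac32d(X)$ plus one term per client. The term is $4(1-Y_v)\beta_v$ if $v\in U$, and $\mu(1-Y_v/4)-2Y_v\beta_v$ otherwise. Both equal $\mu\varphi(Y_v)$.
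\end{proof}

Fix a feasible solution $(x,z)$ to \eqref{lp}. For real $t>0$, put
\[
y_v(t)=\min\Bigl\{1,\sum_{t'\le t}x_{v,t'}\Bigr\},\qquad
m(t)=\min\Bigl\{n,\ 1.0714\sum_{v\in\D}(1-y_v(t))\Bigr\}.
\]
Since $1-y_v(t)\le\sum_{t'>t}x_{v,t'}$, we have
\begin{equation}\label{area}
\int_0^\infty m(t)\,dt\le1.0714\sum_{v,t}t\,x_{v,t}.
\end{equation}
For $i=0,\dots,n$, let $L(i)$ be the minimum length of a closed walk from $r$ that misses at most $i$ clients. This function is nonincreasing, and $L(n)=0$.

\begin{lemma}\label{sample}
For each $t>0$, there is a random variable $I\in\{0,\dots,n\}$ such that
\[
\E[I]=m(t),\qquad \E[L(I)]\le3.3t,\qquad \E[I\cdot L(I)]\le3.3t\,m(t).
\]
\end{lemma}

\begin{proof}
If $m(t)=n$, take $I=n$. Otherwise $t\ge1$, and we put $X=2.2\,z_{\cdot,\min\{\lfloor t\rfloor,\Time\}}$ and $Y_v=\min\{1,1.1\,y_v(t)\}$, with $Y_r=1$. This is a fractional tour with $d(X)\le2.2t$.

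For $p\in[0,1]$ we have $\varphi(p)\le0.974(1.1-p)$. Indeed, clearing the denominator gives $0.948p^2-1.0388p+0.2856\ge0$, and this quadratic has negative discriminant. Together with $\varphi(1)=0$, this shows that $\varphi(Y_v)\le1.0714(1-y_v(t))$. So Corollary~\ref{pc} gives
\[
\min_i\bigl(L(i)+\mu i\bigr)\le3.3t+\mu\,m(t)\qquad\text{for all }\mu\ge0.
\]
Let $\bar L$ be the lower convex envelope of $L$ on $[0,n]$. Taking $-\mu\le0$ to be a subgradient of $\bar L$ at $m(t)$, we get $\bar L(m(t))\le3.3t$. By the definition of $\bar L$, there is a random $I$ with $\E[I]=m(t)$ and $\E[L(I)]=\bar L(m(t))$. Finally, $L$ is nonincreasing, so Chebyshev's covariance inequality gives $\E[I\cdot L(I)]\le\E[I]\,\E[L(I)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $c=3.6$. Choose $\sigma\in[0,1)$ uniformly, and put $t_j=c^{j+\sigma}$ for $j\in\mathbb Z$. Given $\sigma$, independently draw $I_j$ using Lemma~\ref{sample} at time $t_j$. In phase $j$, follow a closed walk attaining $L(I_j)$, in a uniformly random direction. The walks with $t_j<1$ are trivial, and the first walk with $t_j\ge\Time$ visits every client. So this defines a finite route.

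Let $R_j\le I_j$ be the number of clients still unvisited after phase $j$. Each of these waits $L(I_j)$ during the phase. A client first served in the phase waits at most $L(I_j)/2$ on average over the two directions. Hence, given $\sigma$, the expected contribution of phase $j$ to the total latency is at most
\[
\E\Bigl[L(I_j)\frac{R_{j-1}+R_j}2\Bigr]
\le\E\Bigl[L(I_j)\frac{I_{j-1}+I_j}2\Bigr]
\le1.65\,t_j\bigl(m(t_{j-1})+m(t_j)\bigr).
\]
These bounds sum to $1.65(c+1)\sum_jt_jm(t_j)$. The expectation of $\sum_jt_jm(t_j)$ over $\sigma$ is $\frac1{\ln c}\int_0^\infty m(t)\,dt$. By \eqref{area}, the expected latency is at most
\[
1.65\cdot\frac{4.6}{\ln3.6}\cdot1.0714\sum_{v,t}t\,x_{v,t}\ \le\ 6.35\sum_{v,t}t\,x_{v,t}.\qedhere
\]
\end{proof}

\section{Extensions}\label{extn}

\paragraph{Relaxations with tree and path variables.}
Changing the gadget gives lower bounds for the exponential-size relaxations of~\cite{CS}.

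\begin{theorem}
Even on tree metrics, the integrality gap of {\rm(LP2$_{\mathcal T}$)} is at least $2\kappa>3.088$, and that of {\rm(LP2$_{\mathcal P}$)} is at least $\kappa>1.544$.
\end{theorem}

\begin{proof}
Take a single unit-length edge as the gadget. It is $2$-stiff, and its tower is a tree. By Corollary~\ref{routes}, the optimum is at least $(2\kappa-o(1))\ln H$.

Levels $1,\dots,h$ are spanned by a rooted tree of length $h$. Doubling and shortcutting this tree gives a rooted path of length at most $2h$. As in \eqref{value}, the two relaxations therefore have values at most $1+\ln H$ and $2(1+\ln H)$. If some of these times exceed $\Time$, we use an optimal route at time $\Time$ instead, which only lowers the values. The weights are removed as in Section~\ref{together}.
\end{proof}

The same trees and paths give ratios $2\kappa$ and $\kappa$ against the two classical lower bounds for \ml: the sum over $i$ of the length of a shortest rooted tree, or a shortest rooted path, containing $i$ clients. In particular, a $3/2$-approximation for \ml\ cannot be proved by comparison with any of these bounds alone, even if the best path for every $i$ is known exactly.

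\paragraph{The $k$-route problem.}
For $k$ vehicles starting at $r$, the compact relaxation in~\cite{CS} replaces the right-hand side of \eqref{len} by $kt$.

\begin{theorem}
For every fixed $k$, this relaxation has integrality gap at least $8\kappa/3$.
\end{theorem}

\begin{proof}
Use the necklace tower with $H\ge k$, and divide all times in the LP solution by $k$. The unit flow to a vertex of level $h$ can be confined to its branch and the root. So the vertex is at distance at most $\theta h/H\le\theta h/k$ from $r$. The solution is therefore feasible, with value at most $\theta(1+\ln H)/k$.

Given $k$ routes, append a return to $r$ to each one, and order all their excursions by starting time. When excursion $\ell$ starts, fewer than $k$ earlier excursions are unfinished, and each has size at most $1$. The vehicles have thus travelled at least $\gamma(S_{\ell-1}-k)$ in total, so the starting time is at least $\gamma(S_{\ell-1}-k)/k$. No vertex counted in $w_\ell$ is visited before this time. By Lemma~\ref{amplify}, the weighted latency is at least
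\[
\frac{\gamma(\Lambda-k)}k\ge\frac{(\gamma\kappa-o(1))\ln H}k.
\]
The last excursion starts no earlier than $\gamma(H-1-k)/k$, so the LP solution fits within the horizon for large $H$. We conclude as in Section~\ref{together}.
\end{proof}

\end{document}
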